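\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sfl}{sf}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cN}{\mathcal{N}}

\title{A Homotopy Theoretic Morse Index Theorem in Semi-Riemannian Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We refine the semi-Riemannian Morse index theorem from an equality of integers to a statement about spaces. The conjugate index is the degree of a loop in $U(n)/O(n)$, whose stable class is the spectral index in real $K$-theory. In every indefinite signature, this loop gives a weak homotopy equivalence from the space of nondegenerate Jacobi equations to $\Omega(U(n)/O(n))$. In definite signature we determine the homotopy type as well, and the exact range in which the loop detects it. In particular, the index is the only deformation invariant of a nondegenerate Jacobi equation.
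\end{abstract}

\section{Introduction}
Let $\gamma:I=[0,1]\to M$ be a geodesic in a semi-Riemannian manifold $(M,g)$ of dimension $n$ and index $\nu$. In a parallel orthonormal frame, the Jacobi equation and the Hessian of the action at $\gamma$ read
\begin{align}\label{jacobi}
Ju''+S(x)u=0,\qquad q_S(u)=\int_0^1\langle Ju',u'\rangle-\langle Su,u\rangle\,dx,\quad u\in H^1_0(I,\R^n).
\end{align}
Here $J=\diag(id_{n-\nu},-id_\nu)$, and $S$ is a path of symmetric matrices made from the curvature. Let $m(t)$ be the dimension of the space of solutions vanishing at $0$ and $t$. An instant $t>0$ is conjugate if $m(t)>0$, and we call $S$ nondegenerate if $m(1)=0$. For $\nu=0$, the classical Morse index theorem \cite{Milnor} says that $q_S$ has index $\sum_{0<t<1}m(t)$.

For indefinite $J$, the index is infinite and there may be infinitely many conjugate instants. Following work of Helfer \cite{Helfer} and of Piccione and Tausk \cite{PT}, Musso, Pejsachowicz and Portaluri \cite{MPP} replaced the two sides by a spectral flow and by the winding number of a determinant, and proved that these agree. Waterstraat \cite{W} gave a proof by $K$-theory. There are versions for degenerate endpoints \cite{GPP} and for other boundary conditions \cite{Zhu,PW}. As regards families, an analogue for periodic Hamiltonian systems in complex $K$-theory is proved in \cite{W2}, and a spectral flow in real $K$-theory is studied in \cite{W3}. The link between families of Lagrangian subspaces and real $K$-theory is well established, see \cite{Latour,Nic}.

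These results compute invariants, and leave open how much the invariants see. Can two nondegenerate equations with the same index be deformed into each other? Which classes occur for families, and are there further invariants? We answer these questions in all signatures. If the determinant is omitted from the definition of the conjugate index, one is left with a loop in $GL(n,\C)/GL(n,\R)\simeq U(n)/O(n)$. We show that
\begin{itemize}
\item its stable class is the spectral index in $KO$, which for a single geodesic is the theorem of \cite{MPP,W};
\item for $0<\nu<n$ it identifies the space of nondegenerate equations with $\Omega(U(n)/O(n))$ up to weak homotopy equivalence, and a corresponding result holds for all boundary conditions;
\item for $\nu=0$ it is exactly $k$-connected on the equations of index $k$ if $n\geq2$, and these equations have the weak homotopy type of an explicit space of configurations of conjugate points.
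\end{itemize}
The first point is the method of \cite{W} carried out in Atiyah's Real $K$-theory. The main contribution lies in the other two.

The closest earlier work that we know is by Burghelea, Saldanha and Tomei \cite{BST}, who determined the topology of the monodromy map for $n=1$. For the indefinite case we regard $S$ as the control of a system on the symplectic group. Endpoint maps of control systems are known to be fibrations if the control fields are bracket generating \cite{Sarychev,BL}, but our control fields commute. We combine the lifting strategy of those papers with a parametrised form of the saturation technique of Jurdjevic and Kupka \cite{JK}. The light cone of $J$ supplies the missing directions. In the definite case we work with positive paths of Lagrangian subspaces (cf.\ \cite{LM} for the symplectic group) and show that a curve shortening flow preserves positivity. The outcome resembles the approximations of loop spaces by Segal \cite{Segal} and Mitchell \cite{Mitchell}.

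The second section defines the indices and states the results. The third section contains two short preliminary subsections, the proof of the theorems in six steps, and the proofs of the corollaries.

\section{The Morse Index Theorem for the Space of Jacobi Equations}
Fix $n\geq1$ and $0\leq\nu\leq n$. Let $\mathcal S=C^\infty(I,\Sym_n)$, where $\Sym_n$ denotes the real symmetric matrices, and let $\cN\subset\mathcal S$ be the open set of nondegenerate $S$. The fundamental matrix $\Psi_S:I\to\Sp(2n,\R)$ of the system for $(u,Ju')$ is given by
\[
\Psi_S'=\begin{pmatrix}0&J\\-S&0\end{pmatrix}\Psi_S,\qquad\Psi_S(0)=id,\qquad\Psi_S(x)=\begin{pmatrix}a(x)&b(x)\\ *&*\end{pmatrix}.
\]
Thus $m(t)=\dim\ker b(t)$. Put $S_t(x)=t^2S(tx)$ and $Q=\{z=t+is:0\leq t\leq1,\ |s|\leq1\}$. We write $a_z,b_z$ for the matrices $a(1),b(1)$ that arise when $S$ is replaced by $S_t+is\,id$. If $S\in\cN$, then $b_z$ is invertible on $\partial Q$ (see Step 2). Let $L_t$ be the Riesz representation of $q_{S_t}$. With the signs of \cite{W}, the theorem of \cite{MPP} equates minus the spectral flow of $L$ with a winding number:
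\begin{align}\label{old}
-\sfl(L)=w(\det b_z|_{\partial Q},0).
\end{align}
We call this integer the index of $S$, and let $\cN_k$ be the set of all $S\in\cN$ of index $k$.

Let now $X$ be a compact space and $S:X\to\cN$ a continuous family. Let $\mathcal H_m$ be spanned by the functions $\sin(j\pi x)v$ with $1\leq j\leq m$ and $v\in\R^n$. For large $m$, all forms $q_S$ of the family are nondegenerate on $\mathcal H_m$, so their negative eigenspaces form a bundle $E_m$ over $X$. The \textbf{spectral index} of the family is
\[
\mu_{spec}(S)=[E_m]-m\nu\in KO(X).
\]
This is a finite dimensional reduction as in \cite{W3}. We will see in Step 1 that it is independent of $m$ and has rank $-\sfl(L)$.

Let $\Gamma_n=GL(n,\C)/GL(n,\R)$ be the manifold of totally real $n$-planes in $\C^n$, with base point $\R^n$. By the polar decomposition, it is homotopy equivalent to the Lagrangian Grassmannian $\Lambda_n=U(n)/O(n)\subset\Gamma_n$. Let $c$ be the path that runs through the upper half of $\partial Q$ from $1$ to $0$. As $b_1$ and $b_0$ are real, we can define the \textbf{conjugate loop}
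\[
\kappa:\cN\to\Omega\Gamma_n,\qquad\kappa(S)(\theta)=b_{c(\theta)}^T\R^n.
\]
Its class in $\pi_1(\Gamma_n)\cong\Z$ is the right hand side of \eqref{old}. We denote the components of the loop space by $\Omega_k\Gamma_n$. Real Bott periodicity provides a homomorphism $\beta:[X,\Omega\Gamma_n]\to KO(X)$, which we recall in Section \ref{prelim}. The \textbf{conjugate index} of a family is
\[
\mu_{con}(S)=\beta[\kappa\circ S]\in KO(X).
\]

Finally, let $\mathcal R_{n,k}$ be the space of matrix valued measures
\[
\rho=\sum_jR_j\delta_{t_j},\qquad0<t_1<t_2<\dots<1,\quad0\leq R_j\in\Sym_n,\quad\sum_j\rank R_j=k,
\]
with the topology of convergence of all moments. For example, $\mathcal R_{n,0}$ is a point and $\mathcal R_{n,1}\simeq\R P^{n-1}$. Recall that a map is $k$-connected if it is bijective on $\pi_j$ for $j<k$ and onto for $j=k$.

\begin{theorem}\label{main}
\begin{enumerate}
\item[(i)] For every compact family $S:X\to\cN$,
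\[\mu_{spec}(S)=\mu_{con}(S)\in KO(X).\]
\item[(ii)] If $0<\nu<n$, then $\kappa:\cN\to\Omega\Gamma_n\simeq\Omega(U(n)/O(n))$ is a weak homotopy equivalence.
\item[(iii)] If $\nu=0$ and $k\geq0$, there is a weak homotopy equivalence $\mathcal R_{n,k}\to\cN_k$, and $\kappa:\cN_k\to\Omega_k\Gamma_n$ is $k$-connected. If $n\geq2$, this last map is not $(k+1)$-connected.
\end{enumerate}
\end{theorem}

For a point $X$, (i) is \eqref{old}. The case $\nu=n$ reduces to $\nu=0$ by changing the sign of $q_S$. The equivalence in (iii) yields an equation whose conjugate instants are the $t_j$, and whose solutions vanishing at $0$ and $t_j$ have initial derivatives filling $\im R_j$.

We deduce (ii) from a more general statement. Nondegeneracy with respect to any linear boundary condition, for instance a focal or a periodic one, is an open condition on $\Psi_S(1)$. So in indefinite signature the next theorem covers all of them. In definite signature we treat fixed endpoints only.

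\begin{theorem}\label{general}
Let $0<\nu<n$ and let $U\subset\Sp(2n,\R)$ be open. Then $S\mapsto\Psi_S$ is a weak homotopy equivalence from $\{S\in\mathcal S:\Psi_S(1)\in U\}$ to the space of all continuous paths in $\Sp(2n,\R)$ that start at $id$ and end in $U$.
\end{theorem}

\begin{cor}\label{complete}
\begin{enumerate}
\item[(a)] In every signature, two elements of $\cN$ can be joined by a path in $\cN$ if and only if they have the same index.
\item[(b)] Let $0<\nu<n$ and let $X$ be a finite CW complex. Then $\mu_{spec}:[X,\cN]\to KO(X)$ is onto if $\dim X\leq n-1$, and bijective if $\dim X\leq n-2$. Neither bound can be improved for any $n$.
\end{enumerate}
\end{cor}

These results pass from equations to metrics. Let $\gamma$ be an embedded geodesic, and give $N=\gamma'^\perp/(\gamma'^\perp\cap\R\gamma')$ the induced scalar product. Assume $N\neq0$. Consider the metrics $g_h=g(e^h\cdot,\cdot)$, where $h$ is a $g$-symmetric endomorphism field such that $h$ and $\nabla h$ vanish along $\gamma$. All of them have $\gamma$ as a geodesic. Let $\mathcal G$ be the set of those $h$ for which $1$ is not conjugate, with the weak $C^\infty$ topology.

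\begin{cor}\label{metrics}
The curvature of $g_h$ along $\gamma$ defines an index preserving weak homotopy equivalence from $\mathcal G$ to the space $\cN$ for the dimension and signature of $N$.
\end{cor}

For example, let $\gamma$ be spacelike in a Lorentzian $3$-manifold. Then the components of $\mathcal G$ are labelled by the index, which takes every integer value. Each component has fundamental group $\pi_2(\Lambda_2)=\Z$, of which the spectral index sees only the quotient $\widetilde{KO}(S^1)=\Z_2$.

\section{The Proof}

\subsection{Preliminaries I: Real K-Theory}\label{prelim}
Let complex conjugation act on $Q$. Atiyah's periodicity theorem \cite{Atiyah} says that
\begin{align}\label{period}
KO(X)\to KR(X\times Q,X\times\partial Q),\qquad[E]\mapsto[E\otimes\C,E\otimes\C,z-\tfrac12]
\end{align}
is an isomorphism. We use it to identify the two groups.

Consider a family $A_z$ of Fredholm operators over $X\times Q$, acting between complexified real Hilbert spaces, such that $A_{\bar z}=\overline{A_z}$ and $A$ is invertible over $X\times\partial Q$. It has an index bundle $\ind A$ in this group, constructed as in \cite{W} from a conjugation invariant subspace transversal to the images. The index bundle is homotopy invariant and additive under sums and compositions, and it vanishes for invertible families. In finite dimensions it is the class of the clutching function $A|_{X\times\partial Q}$.

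If $T_t$, $t\in I$, is a path of families of real symmetric matrices with $T_0,T_1$ invertible, and $E^+$ denotes the positive eigenbundle, then
\begin{align}\label{finite}
\ind(T_t+is)=[E^+(T_1)]-[E^+(T_0)].
\end{align}
Indeed, the left hand side is additive under concatenation, and by convexity it depends only on $T_0$ and $T_1$. So we may assume that $T_0=-id$, that $T_1^2=id$ and that the path is linear. Then $T_t+is$ equals $2z-1-is$ on $E^+(T_1)$, which is homotopic to $z-\frac12$, and it is invertible on the complement.

To define $\beta$, regard a family of loops in $\Gamma_n$ as parametrised by the upper half of $\partial Q$. Lift it to $GL(n,\C)$, with a real value at $z=0$, and extend the lift to $\partial Q$ by reflection. The class of this clutching function is the value of $\beta$. In particular $\mu_{con}(S)=\ind(b_z^T)$.

If $E\subset X\times\R^n$ is a subbundle with orthogonal projection $P_E$, then $\beta$ maps the loops
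\begin{align}\label{bott}
\theta\mapsto\exp(i\pi\theta P_E)\R^n
\end{align}
to $[E]$. By Bott's theorem \cite{Bott}, the loops \eqref{bott} induce the equivalence $\Z\times BO\simeq\Omega(U/O)$. Hence $\beta$ induces a bijection $[X,\Omega\Lambda_\infty]\to KO(X)$ for finite complexes $X$, where $\Lambda_\infty=U/O$.

\subsection{Preliminaries II: Jacobi Curves and Changes of Topology}
Let $\Lambda^0\subset\Lambda_n$ be the set of planes transversal to $i\R^n$. These are the planes $(id+iF)\R^n$ with $F\in\Sym_n$, so $\Lambda^0$ is contractible. A symplectic matrix $\Psi$ with upper blocks $a,b$ determines the plane $\pi(\Psi)=(b+ia)^T\R^n$. Under the identification $(u,p)\mapsto u-ip$ this is $\Psi^{-1}(0\times\R^n)$, and so $\pi:\Sp(2n,\R)\to\Lambda_n$ is a fibre bundle. The plane lies in $\Lambda^0$ if and only if $b$ is invertible, and then $F=b^{-1}a$.

Let $\mathcal E$ be the space of continuous paths in $\Lambda_n$ that start at $i\R^n$ and end in $\Lambda^0$. The \textbf{Jacobi curve} of $S\in\cN$ is $\ell_S=\pi\circ\Psi_S\in\mathcal E$.

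We will change the regularity of $S$ by means of the following result of Palais \cite{Palais}.

\begin{lemma}\label{palais}
Let $f:V\to V'$ be a continuous linear map with dense image between metrisable locally convex spaces, and let $O\subset V'$ be open. Then $f:f^{-1}(O)\to O$ is a weak homotopy equivalence.
\end{lemma}

\subsection{Proof of Theorems \ref{main} and \ref{general}}

\subsubsection*{Step 1: $\mu_{spec}(S)=\mu_{con}(S)$}
Let $\mathcal A_zu=Ju''+S_tu+isu$, acting from $H^2\cap H^1_0$ to $L^2(I,\C^n)$. For $s=0$ this operator is selfadjoint, and so it is invertible over $X\times\partial Q$. We compute $\ind\mathcal A$ in two ways.

On $\{u\in H^2:u(1)=0\}$ consider the operators
\[
B_zu=(\mathcal A_zu,u(0)),\qquad C_zu=(\mathcal A_zu,-Ju'(1))
\]
with values in $L^2\oplus\C^n$. If we split off the linear functions, $B$ is triangular with diagonal entries $\mathcal A$ and $id$. Thus $\ind B=\ind\mathcal A$. The operator $C_z$ describes an initial value problem and is invertible. As the fundamental matrix is complex symplectic, the solution of $\mathcal A_zu=0$ with $u(1)=0$ and $Ju'(1)=-v$ satisfies
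\begin{align}\label{back}
u(0)=b_z^Tv,\qquad Ju'(0)=-a_z^Tv.
\end{align}
Hence $B_zC_z^{-1}$ is triangular with diagonal entries $id$ and $b_z^T$, and $\ind\mathcal A=\mu_{con}(S)$.

Let $\Pi_m$ be the orthogonal projection onto $\mathcal H_m$, which is the same in $L^2$ and in $H^1_0$. As $H^2\subset L^2$ is compact, $\Pi_mS_t\Pi_m\to S_t$ in the norm of $\mathcal L(H^2\cap H^1_0,L^2)$, uniformly on $X\times I$. For large $m$, the linear homotopy from $S_t$ to $\Pi_mS_t\Pi_m$ therefore keeps $\mathcal A$ invertible over $X\times\partial Q$. The resulting operator is invertible on $\mathcal H_m^\perp$. On $\mathcal H_m$ it is $T_t+is$, where $T_t$ represents $-q_{S_t}$. So $q_S$ is nondegenerate on $\mathcal H_m$, and \eqref{finite} gives
\[\ind\mathcal A=[E_m]-m\nu.\]
This proves (i), and shows that $\mu_{spec}(S)$ does not depend on $m$.

Finally, $L_t=J-K_t$ with $K_t$ compact, and in the same way we may replace $K_t$ by $\Pi_mK_t\Pi_m$. The spectral flow is then the difference $m\nu-\rank E_m$ of the Morse indices on $\mathcal H_m$. Hence $\mu_{spec}(S)$ has rank $-\sfl(L)$.

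\subsubsection*{Step 2: From the Conjugate Loop to the Jacobi Curve}
\begin{lemma}\label{compare}
There is a homotopy equivalence $\mathcal E\to\Omega\Gamma_n$ whose composition with $S\mapsto\ell_S$ is homotopic to $\kappa$.
\end{lemma}

\begin{proof}
We claim that $(b_{t+is}+i\tau a_{t+is})^T$ is invertible if $s,\tau\geq0$ are not both zero. Let $v$ be in its kernel and let $u$ be as in \eqref{back}. The function $\operatorname{Im}(u^*Ju')$ has derivative $-s|u|^2$ and vanishes at $1$. Evaluating it at $0$, we find
\[
s\int_0^1|u|^2dx=-\operatorname{Im}\big((b_z^Tv)^*a_z^Tv\big)=-\tau|a_z^Tv|^2.
\]
If $s>0$, then $u=0$. If $\tau>0$, then $a_z^Tv=b_z^Tv=0$ and again $u=0$. Thus $v=0$.

We may therefore rotate the path $c$ about the $t$-axis from the half plane $\tau=0$ to the half plane $s=0$. This deforms $\kappa(S)$ into a loop in $\Lambda_n$ with three parts:
\begin{itemize}
\item the segment $(id+i\tau F)\R^n$ in $\Lambda^0$ from $\R^n$ to $\ell_S(1)$;
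\item the path $(b_t+ia_t)^T\R^n$, where $t$ goes from $1$ to $0$;
\item a path that does not depend on $S$.
\end{itemize}
By rescaling, $a_t=a(t)$ and $b_t=b(t)/t$. The Lagrangian planes $(rb_t+ia_t)^T\R^n$ are defined on the triangle $0\leq t\leq r\leq1$. Its side $r=1$ is the second path, its side $r=t$ is $\ell_S$, and its side $t=0$ does not depend on $S$. So $\kappa(S)$ is homotopic, continuously in $S$, to the reverse of $\ell_S$, closed up by a segment in $\Lambda^0$ and by a fixed path. As $\Lambda^0$ is contractible, this closing procedure is a homotopy equivalence $\mathcal E\to\Omega\Lambda_n$.
\end{proof}

We write $\mathcal E_k$ for the component corresponding to $\Omega_k\Gamma_n$.

\subsubsection*{Step 3: The Indefinite Case}
Let $0<\nu<n$. In this step $S$ is only required to be integrable, which is permitted by Lemma \ref{palais}. We show that every deformation of the endpoint can be produced approximately in an arbitrarily short time.

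Let $K$ be a compact space and $K_0\subset K$ a closed subset. For $t>0$, consider all maps $K\to\Sp(2n,\R)$ of the form $y\mapsto\Psi_{T_y}(\delta)$, where $0<\delta\leq t$ and $T:K\to L^1([0,\delta],\Sym_n)$ is continuous and zero on $K_0$. Let $\mathfrak A_t$ be the uniform closure of this set of maps, and let $\mathfrak A=\bigcap_{t>0}\mathfrak A_t$. Concatenation shows that $\mathfrak A_t\mathfrak A_{t'}\subset\mathfrak A_{t+t'}$. Hence $\mathfrak A$ is closed under products and uniform limits.

\begin{lemma}\label{saturate}
Every map $(K,K_0)\to(\Sp(2n,\R),id)$ that is homotopic to the constant map relative to $K_0$ belongs to $\mathfrak A$.
\end{lemma}

\begin{proof}
We use the matrices
\[
\mathsf n(P)=\begin{pmatrix}id&0\\P&id\end{pmatrix},\qquad
\mathsf u(P)=\begin{pmatrix}id&P\\0&id\end{pmatrix},\qquad
\mathsf m(A)=\begin{pmatrix}A&0\\0&(A^T)^{-1}\end{pmatrix}.
\]
The choice $T=0$ gives $\mathsf u(tJ)\in\mathfrak A_t$. If $P:K\to\Sym_n$ vanishes on $K_0$, then $T=-P/\delta$ with $\delta\to0$ gives $\mathsf n(P)\in\mathfrak A$.

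Next, let $A:K\to GL(n,\R)$ be such that $JA$ is symmetric and $A=id$ on $K_0$. Then $P=J(A-id)/t$ and $PA^{-1}$ are symmetric and vanish on $K_0$, and
\[
\mathsf n(-PA^{-1})\,\mathsf u(tJ)\,\mathsf n(P)=\begin{pmatrix}A&tJ\\0&(A^T)^{-1}\end{pmatrix}.
\]
Letting $t\to0$, we obtain $\mathsf m(A)\in\mathfrak A$.

Now let $v\in\R^n$ be a null vector, i.e.\ $\langle Jv,v\rangle=0$, and let $\alpha:K\to\R$ vanish on $K_0$. The previous paragraph applies to $A=id+\frac\alpha{2t}vv^TJ$ and to its inverse $id-\frac\alpha{2t}vv^TJ$. Moreover,
\[
\mathsf m(A)\,\mathsf u(tJ)\,\mathsf m(A^{-1})=\mathsf u(tAJA^T)=\mathsf u(tJ+\alpha vv^T).
\]
Letting $t\to0$ again, we obtain $\mathsf u(\alpha vv^T)\in\mathfrak A$. There is no restriction on the sign of $\alpha$.

Let $\mathfrak a$ be the set of all $\xi\in\mathfrak{sp}(2n,\R)$ such that $\exp(\alpha\xi)\in\mathfrak A$ for every continuous $\alpha$ vanishing on $K_0$. The product formula and the commutator formula for the exponential map converge uniformly on bounded sets. They show that $\mathfrak a$ is a Lie subalgebra. For the commutator, one writes $\alpha$ as the product of $\sqrt{|\alpha|}$ and $\operatorname{sgn}(\alpha)\sqrt{|\alpha|}$.

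Let $\dot{\mathsf n},\dot{\mathsf u},\dot{\mathsf m}$ be the Lie algebra homomorphisms corresponding to $\mathsf n,\mathsf u,\mathsf m$. We know that $\mathfrak a$ contains all $\dot{\mathsf n}(P)$, and $\dot{\mathsf u}(vv^T)$ for all null vectors $v$. Furthermore,
\[
[\dot{\mathsf u}(vv^T),\dot{\mathsf n}(P)]=\dot{\mathsf m}(v(Pv)^T),\qquad
[\dot{\mathsf m}(A),\dot{\mathsf u}(vv^T)]=\dot{\mathsf u}((Av)v^T+v(Av)^T).
\]
As $J$ is indefinite, the null vectors span $\R^n$. So the first identity yields all $\dot{\mathsf m}(A)$, and then the second one yields all $\dot{\mathsf u}(P)$. Thus $\mathfrak a=\mathfrak{sp}(2n,\R)$.

By subdividing the homotopy, we can write the given map as a finite product of maps that are uniformly close to $id$ and equal to $id$ on $K_0$. In coordinates of the second kind, each of these is a product $\prod_j\exp(\alpha_j\xi_j)$, where $(\xi_j)$ is a basis of $\mathfrak a$ and the $\alpha_j$ vanish on $K_0$.
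\end{proof}

We can now prove Theorem \ref{general}. Let $D$ be a disc of any dimension. Let $\omega_y$, $y\in D$, be a family of paths from $id$ to $U$, and suppose that $\omega_y=\Psi_{S_y}$ for a family $S_y$ given on $\partial D$. We have to extend $S$ over $D$ in such a way that $\Psi_S$ is homotopic to $\omega$ relative to $\partial D$, through paths ending in $U$.

First extend $S$ arbitrarily. The space of all paths starting at $id$ is contractible. So there is a homotopy $\omega_{y,\tau}$ in this space, relative to $\partial D$, from $\Psi_{S_y}$ to $\omega_y$. Put $K=D\times I$ and $K_0=D\times\{0\}\cup\partial D\times I$. The map
\[f(y,\tau)=\omega_{y,\tau}(1)\Psi_{S_y}(1)^{-1}\]
equals $id$ on $K_0$, and $K_0$ is a deformation retract of $K$. Hence $f\in\mathfrak A$ by Lemma \ref{saturate}.

Given $\varepsilon>0$, choose $\delta\leq\varepsilon$ and $T$, zero on $K_0$, such that $\|\Psi_T(\delta)-f\|<\varepsilon$ on $K$. Let $\chi:K\to I$ be equal to $1$ on $K_0$ and supported in the set where $\|T\|_{L^1}<\varepsilon$. Define
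\[
S_{y,\tau}(x)=\begin{cases}S_y(x),&x\leq1-\delta,\\T_{y,\tau}(x-1+\delta)+\chi(y,\tau)S_y(x),&x>1-\delta.\end{cases}
\]
Then $S_{y,\tau}=S_y$ on $K_0$. As $\varepsilon\to0$, the transition matrix over $[1-\delta,1]$ tends to $f$ uniformly. This is clear where $\chi=0$. On the support of $\chi$, this matrix and $\Psi_T(\delta)$ both tend to $id$, because their coefficients tend to $0$ in $L^1$. Consequently $\Psi_{S_{y,\tau}}(1)\to\omega_{y,\tau}(1)$ uniformly on $K$.

For small $\varepsilon$, we multiply $\omega_{y,\tau}(x)$ from the left by $\exp\big(x\log(\Psi_{S_{y,\tau}}(1)\omega_{y,\tau}(1)^{-1})\big)$. This changes nothing on $K_0$, and it changes $\omega_y$ by a small homotopy through paths ending in $U$. Now $\Psi_{S_{y,\tau}}^{-1}\omega_{y,\tau}$ is a family of loops that are trivial on $K_0$. It is therefore null homotopic relative to $K_0$. Restricting to $\tau=1$, we see that $S_{y,1}$ is the required extension. This proves Theorem \ref{general}.

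Finally, take $U=\pi^{-1}(\Lambda^0)$. The map that $\pi$ induces between the based path spaces is a fibration between contractible spaces, so its fibres are weakly contractible. Its restriction over $\mathcal E$ is thus a weak equivalence. Hence $S\mapsto\ell_S$ is a weak equivalence $\cN\to\mathcal E$, and Theorem \ref{main} (ii) follows from Lemma \ref{compare}.

\subsubsection*{Step 4: The Definite Case I: Positive Curves}
In the remaining steps $J=id$. A frame of $\ell\in\Lambda_n$ is a real matrix $Y=(a,b)$ such that $\ell=(b+ia)^T\R^n$. We put $\{Y,\tilde Y\}=a\tilde b^T-b\tilde a^T$, so that $\{Y,Y\}=0$.

Along a smooth curve, $\{Y,Y'\}$ is symmetric, and it changes by a congruence if the frame is changed. We call the curve positive or nonnegative if $\{Y,Y'\}>0$ or $\{Y,Y'\}\geq0$ everywhere. In the frame $(F,id)$ this matrix is $-F'$. Let $\mathcal P\subset\mathcal E$ be the set of smooth positive curves, with the $C^\infty$ topology, and let $\mathcal P_k=\mathcal P\cap\mathcal E_k$.

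A curve in $\mathcal P$ satisfies $(a^{-1}b)'=a^{-1}\{Y,Y'\}(a^T)^{-1}>0$ near $0$. Hence $F(x)=P_1/x+P_0+O(x)$ with $P_1>0$. We call the curve normalised if $P_1=id$ and $P_0=0$. The next lemma is a form of the known reduction of such curves to Morse--Sturm systems, cf.\ \cite{PT2}.

\begin{lemma}\label{normal}
The map $S\mapsto\ell_S$ is a homeomorphism from $\cN$ onto the normalised curves, and a homotopy equivalence $\cN\to\mathcal P$.
\end{lemma}

\begin{proof}
The upper half $Y$ of $\Psi_S$ satisfies $\{Y,Y'\}=id$, $\{Y',Y'\}=0$, $a=id+O(x^2)$ and $b=x\,id+O(x^3)$. So $\ell_S$ is positive and normalised.

Conversely, take a normalised curve, and choose a frame with $\{Y,Y'\}=id$. It is unique up to $Y\mapsto OY$, where $O$ is a path of orthogonal matrices. We have
\[\{(OY)',(OY)'\}=O(\{Y',Y'\}+2O^TO')O^T.\]
Solving $O'=-\frac12O\{Y',Y'\}$, we achieve $\{Y',Y'\}=0$, and the frame is now unique up to a constant $O$. Differentiating the two identities gives $Y''=-SY$ with $S$ symmetric.

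Since $a^{-1}b=x\,id+O(x^3)$, the matrix $a(0)$ is orthogonal, and we fix the constant by $a(0)=id$. Then $b(0)=0$ and $b'(0)=id$. The vanishing of $(a^{-1}b)''(0)$ makes $a'(0)$ skew, whereas $\{Y',Y'\}=0$ makes it symmetric. So $a'(0)=0$, and $Y$ is the upper half of $\Psi_S$. This gives a continuous inverse.

The transformations $F\mapsto P_1^{1/2}FP_1^{1/2}+P_0$ come from linear maps of the frames that preserve $\{\cdot,\cdot\}$, $i\R^n$ and $\Lambda^0$. They identify $\mathcal P$ with the product of the normalised curves and the convex set of all pairs $(P_1,P_0)$.
\end{proof}

If a compact family of normalised curves extends holomorphically to a neighbourhood of $I$, then the corresponding family $S$ extends to a possibly smaller one. Indeed, we can obtain the first frame by parallel transport, and then we only take a square root and solve a linear differential equation.

\subsubsection*{Step 5: The Definite Case II: Configurations of Conjugate Points}
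Let $\rho\in\mathcal R_{n,k}$ and $\sigma=id\,\delta_0+\rho$. The space $L^2(\sigma)$ of $\R^n$-valued functions has dimension $n+k$. Let $A$ be multiplication by the variable on this space, and let $B:\R^n\to L^2(\sigma)$ be the inclusion of the constants. Then
\[
F_\rho(x):=\int\frac{d\sigma(t)}{x-t}=B^T(x-A)^{-1}B.
\]
The polynomials of degree at most $k$ span $L^2(\sigma)$. Their Gram matrix has constant rank and its entries are moments. So in suitable orthonormal bases, $A$ and $B$ depend continuously on $\rho$, locally in $\rho$.

For every real $x$, the map $(\xi,v)\mapsto(x-A)v-B\xi$ from $\R^n\oplus L^2(\sigma)$ to $L^2(\sigma)$ is onto. Its kernels $V_x$ thus form an analytic bundle of rank $n$. For a smooth $G:I\to\Sym_n$, consider
\begin{align}\label{curve}
\ell(x)=\{\xi+i(B^Tv+G(x)\xi):(\xi,v)\in V_x\}.
\end{align}
The parametrisation by $V_x$ is injective. For if $\xi=0$ and $B^Tv=0$, then $v$ is orthogonal to the images of $x-A$ and $B$, and so $v=0$. Therefore \eqref{curve} extends the curve with $F=F_\rho+G$ smoothly across the poles, and it depends continuously on $(\rho,G)$.

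The form $\{Y,Y'\}$ of this curve corresponds to the quadratic form
\[|v|^2-\langle G'(x)\xi,\xi\rangle\quad\text{on }V_x.\]
Off the poles this is $-\langle F'\xi,\xi\rangle$, and at the poles the formula follows by continuity. We draw two conclusions. For fixed $\rho$, positivity is a convex condition on $G$. It holds for constant $G$, because $B$ is injective. There is exactly one constant $G$ for which the curve is normalised, and by Lemma \ref{normal} it defines an element $\iota(\rho)\in\cN$. Its conjugate instants are the $t_j$, with multiplicities $\rank R_j$. So we have a continuous map $\iota:\mathcal R_{n,k}\to\cN_k$.

For $r>0$, let $\cN_k^r$ consist of those $S\in\cN_k$ that extend holomorphically to the $r$-neighbourhood of $I$, with the topology of locally uniform convergence. By Lemma \ref{palais}, the inclusion $\cN_k^r\to\cN_k$ is a weak equivalence.

For $S\in\cN_k^r$, the function $F=b^{-1}a$ is meromorphic. Let $t$ be a conjugate instant. As $b^Tb'$ is symmetric, $b'(t)$ maps $\ker b(t)$ isomorphically onto $(\im b(t))^\perp$. Choose a basis $(v_j)$ of $\ker b(t)$ such that the vectors $w_j=b'(t)v_j$ are orthonormal. Then $\det b$ vanishes to order $m(t)$ at $t$, and
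\[b(x)^{-1}=(x-t)^{-1}\sum_jv_jw_j^T+O(1).\]
From $F'=-b^{-1}(b^{-1})^T$ we see that $F$ has a simple pole at $t$ with residue $R_t=\sum_jv_jv_j^T$. By the classical Morse index theorem, $\rho_S=\sum_tR_t\delta_t$ belongs to $\mathcal R_{n,k}$. Moreover $F=F_{\rho_S}+G_S$, where $G_S$ is holomorphic near $I$.

Both $\rho_S$ and $G_S$ depend continuously on $S$. To see this, choose a contour about $I$ that encloses only the $n+k$ zeros of $\det b$ in $I$. For nearby $S$, it still encloses $n+k$ zeros by Rouch\'e's theorem, and these all lie in $I$ because the index is still $k$. So $G_S$ and the moments of $\rho_S$ are given by integrals of $F$ over this fixed contour.

By convexity, the curves with
\[F=F_{\rho_S}+(1-\tau)G_S+\tau G_S(0),\qquad\tau\in I,\]
are positive, and they are normalised. Hence $S\mapsto\iota(\rho_S)$ is homotopic to the inclusion $\cN_k^r\to\cN_k$, and so $\iota$ is onto on homotopy groups.

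Conversely, let $\rho$ be a family parametrised by a sphere such that $\iota(\rho)$ is null homotopic in $\cN_k$. By the remark after Lemma \ref{normal}, $\iota(\rho)$ is a family in $\cN_k^r$ for some $r$, and it is null homotopic there. As $\rho_{\iota(\rho)}=\rho$, the family $\rho$ is null homotopic too. Thus $\iota$ is a weak homotopy equivalence.

\subsubsection*{Step 6: The Definite Case III: The Exact Range}
By Lemmas \ref{compare} and \ref{normal}, the map $\kappa$ is $k$-connected on $\cN_k$ if the inclusion $\mathcal P_k\to\mathcal E_k$ is. We may replace $\mathcal E_k$ by its smooth paths.

For $Z=(b+ia)^T$, the matrix $W=-\bar ZZ^{-1}$ identifies $\Lambda_n$ with the symmetric unitary matrices. These form a totally geodesic submanifold of $U(n)$ with the metric $|H|^2=\tr H^2$. On $\Lambda^0$ we have $W=(F+i)(F-i)^{-1}$. So $i\R^n$ corresponds to $id$, and $\Lambda^0$ to the matrices without eigenvalue $1$. Moreover,
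\[-iW'W^{-1}=2(Z^T)^{-1}\{Y,Y'\}\bar Z^{-1}.\]
Hence a curve is positive if and only if the Hermitian matrix $-iW'W^{-1}$ is positive definite.

Take a family of smooth paths in $\mathcal E_k$, parametrised by a disc $D$ of dimension at most $k$, that is positive over $\partial D$. It suffices to deform it into nonnegative paths while keeping it nonnegative over $\partial D$. For then we can multiply the whole deformation by $e^{i\varepsilon x}$ with a small $\varepsilon>0$. Using the translations $F\mapsto F+P_0$, we first arrange that all paths end at
\[W_*=\diag(e^{i\theta_1},\dots,e^{i\theta_n}),\qquad0<\theta_1<\dots<\theta_n<2\pi.\]

\emph{The geodesics.} The geodesics from $id$ to $W_*$ are the curves $e^{ixH}$, where $H=\diag(h_1,\dots,h_n)$, $h_j=\theta_j+2\pi d_j$ and $d\in\Z^n$. Such a geodesic lies in $\mathcal E_k$ if $\sum_jd_j=k$, and it is positive if all $d_j\geq0$.

Its Jacobi fields vanishing at $0$ are spanned by linear diagonal fields and by the fields $[\xi,e^{ixH}]$, $\xi\in\mathfrak{so}(n)$. So each pair $j<l$ contributes a simple conjugate instant whenever $x(h_j-h_l)\in2\pi\Z$. Thus the geodesic is nondegenerate and has index $\sum_{j<l}\lfloor|h_j-h_l|/2\pi\rfloor$. If it lies in $\mathcal E_k$ and is not positive, say $d_l\leq-1$, then this index is at least
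\begin{align}\label{bound}
\sum_{j\neq l}(d_j-d_l-1)=k-d_l-(n-1)(d_l+1)\geq k+1.
\end{align}

\emph{Broken geodesics.} Let $e_0$ be larger than the energies of all paths of the family, and let $p>e_0$ be a large integer. Let $\mathcal B$ be the compact set of broken geodesics of energy at most $e_0$ with vertices $W_0=id,W_1,\dots,W_p=W_*$ at the times $j/p$. We write $W_j=e^{iH_j}W_{j-1}$ with $|H_j|<1$. The critical points of the energy on $\mathcal B$ are the unbroken geodesics, with unchanged index and nullity \cite[\S16]{Milnor}. Let $\mathcal B^+$ be the open subset where all $H_j>0$.

To deal with smooth paths only, we reparametrise by a fixed nondecreasing function that fixes the points $j/p$ and is flat at each of them. This is done by a homotopy that preserves nonnegativity. On the $j$-th subinterval we put $W_j(x)=W(x)W_{j-1}^{-1}$ and use the Cayley chart
\[\Xi(x)=-i(W_j(x)-id)(W_j(x)+id)^{-1}.\]
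In this chart $\Lambda_n$ is the linear space of Hermitian $\Xi$ with $\Xi W_{j-1}=W_{j-1}\Xi^T$, and
\[-iW'W^{-1}=2(id-i\Xi)^{-1}\Xi'(id+i\Xi)^{-1}.\]
So nonnegativity means $\Xi'\geq0$, which is a convex condition. Also, a positive piece has $\tan(H_j/2)=\Xi(j/p)>0$. Linear interpolation in these charts therefore deforms our family into a map $(D,\partial D)\to(\mathcal B,\mathcal B^+)$ of energy less than $e_0$, and the paths over $\partial D$ stay nonnegative.

\emph{The flow.} Up to a constant factor, the negative gradient flow of the energy is
\[
\dot W_j=iV_jW_j,\qquad V_j=H_{j+1}-H_j\quad(0<j<p),\qquad V_0=V_p=0.
\]
We claim that it preserves $\mathcal B^+$. Let $\lambda$ be the smallest eigenvalue of all the $H_j$. Its right derivative along the flow is the minimum of $\langle\dot H_j\xi,\xi\rangle$ over all $j$ and all unit vectors $\xi$ with $H_j\xi=\lambda\xi$. We differentiate $e^{iH_j}=W_jW_{j-1}^{-1}$ and evaluate on such a vector. This gives
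\[
\langle\dot H_j\xi,\xi\rangle=\langle(V_j-V_{j-1})\xi,\xi\rangle=\sum_{l=j\pm1,\ 1\leq l\leq p}\big(\langle H_l\xi,\xi\rangle-\lambda\big)\geq0.
\]
So $\lambda$ does not decrease, which proves the claim.

By \eqref{bound}, the stable manifolds of the finitely many geodesics in $\mathcal B\cap\mathcal E_k$ that are not positive have codimension at least $k+1>\dim D$. After a small perturbation our family misses them. Then each of its trajectories converges to a positive geodesic, so it enters $\mathcal B^+$ and stays there. By compactness, the flow moves the whole family into $\mathcal B^+$ in finite time. Hence $\kappa$ is $k$-connected.

\emph{Sharpness.} Let $n\geq2$ and $X=(\R P^1)^{k+1}$, with its tautological line bundles $\lambda_1,\dots,\lambda_{k+1}\subset X\times\R^2$. By \eqref{bott}, the class $[\lambda_1]+\dots+[\lambda_{k+1}]-1$ is the image under $\beta$ of a map $X\to\Omega_k\Gamma_n$. Its Stiefel--Whitney class $w_{k+1}$ is not zero. If $\kappa$ were $(k+1)$-connected, this map would be homotopic to $\kappa\circ S$ for a family $S:X\to\cN_k$. By (i), the class would then be represented by the bundle $E_m$, which has rank $k$. This contradiction completes the proof of Theorem \ref{main}.\qed

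\subsection{Proof of the Corollaries}

\begin{proof}[Proof of Corollary \ref{complete}]
Part (a) is the statement on $\pi_0$ in Theorem \ref{main}. For $\nu=0$ and $k=0$ we use that $\mathcal R_{n,0}$ is a point.

By Theorem \ref{main} (i) and (ii), the map in (b) can be identified with $[X,\Omega\Lambda_n]\to[X,\Omega\Lambda_\infty]$. Consider the fibration $\Lambda_n\to BO(n)\to BU(n)$ and its stable version. The map $BO(n)\to BO$ is $n$-connected and $BU(n)\to BU$ is $(2n+1)$-connected. So $\Lambda_n\to\Lambda_\infty$ is $n$-connected and the map of loop spaces is $(n-1)$-connected. This gives both bounds.

Surjectivity fails for $X=\R P^n$. Let $E\subset X\times\R^{n+1}$ be the tautological line bundle. The planes \eqref{bott} form the bundle $(E\otimes E')\oplus E^\perp$ over $X\times S^1$, where $E'$ is the M\"obius bundle. With $x=w_1(E)$ and $y=w_1(E')$, its total Stiefel--Whitney class is $(1+x+y)/(1+x)$. So $w_{n+1}=x^ny\neq0$, and the bundle is not stably isomorphic to a bundle of rank $n$. Hence $[E]$ does not come from $[X,\Omega\Lambda_n]$.

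Injectivity fails for $X=S^{n-1}$. Otherwise $\pi_n(\Lambda_n)\to\pi_n(\Lambda_\infty)$ would be injective, and $\pi_{n+1}(\Lambda_\infty)$ would map onto
\[\pi_{n+1}(\Lambda_\infty,\Lambda_n)\cong\pi_{n+1}(BO,BO(n)).\]
The class $w_{n+1}$ is nonzero on the generator of this group. We would obtain a bundle over $S^{n+1}$ with $w_{n+1}\neq0$ and stably trivial complexification. As $n\geq2$, the first property forces $n+1\in\{4,8\}$ by \cite{Milnor2}. In these dimensions the complexification $\widetilde{KO}(S^{n+1})\to\widetilde K(S^{n+1})$ is injective, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{metrics}]
All the metrics $g_h$ have the same parallel frames along $\gamma$. We choose one in which the coordinate vector $v$ of $\gamma'$ is a multiple of a basis vector or of a sum of two basis vectors. Then $N$ is identified with a coordinate subspace.

Put $\phi=g(h\cdot,\cdot)$. As $\phi$ and $\nabla\phi$ vanish along $\gamma$, the tensor $\nabla^2\phi$ is symmetric in its two derivative arguments there, and it vanishes if one of them is $\gamma'$. Hence only one term of the variation of the curvature survives, and $S$ changes by
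\[\pm\tfrac12(\nabla^2\phi)(\cdot,\cdot\,;\gamma',\gamma'),\]
where the sign depends on the convention for the curvature. Taking $\phi=f\,\eta\otimes\eta$, with $\eta(\gamma')=1$ and a function $f$ vanishing to first order along $\gamma$, we obtain every smooth path $S$ with $Sv=0$. So the form $S_N$ induced on $N$ is a continuous, affine and surjective function of $h$.

A solution of \eqref{jacobi} satisfies $\langle Ju,v\rangle''=0$. If it vanishes at $0$ and $1$, it is therefore orthogonal to $\gamma'$, and it projects to a solution for $S_N$. Conversely, every solution for $S_N$ vanishing at both ends has exactly one such lift. In the lightlike case, one finds it by solving a scalar Dirichlet problem for the $v$-component. Thus $S$ is nondegenerate if and only if $S_N$ is. In particular, the segment from $S$ to $S_N\oplus0$ is nondegenerate, and the indices of $S$ and $S_N$ agree. The assertion now follows from Lemma \ref{palais}.
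\end{proof}

\end{document}
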